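\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\nr}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newenvironment{stat}[1]{\nr{#1}\itshape}{\par\medskip}

\title{Stringy zeta functions for arbitrary normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Veys extended Batyrev's stringy invariants to a stringy zeta function for $\Q$-Gorenstein varieties without strictly log canonical singularities. We remove both restrictions: to every normal variety with an arbitrary $\Q$-divisor we attach a canonical rational zeta function in two variables. In the log terminal case it is Batyrev's invariant. Veys' zeta function, and his $d$-canonical zeta functions for $d$ near $1$, are its restrictions to lines; this proves a limit formula that he asked for. The new function detects log terminal and log canonical singularities. At a strictly log canonical singularity it has a pole, whose order we determine. In dimension at least six, the non-$\Q$-Gorenstein case and the case of non-effective divisors use the recently announced existence of minimal models.
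\end{abstract}

\maketitle

\section*{Introduction}

\nr{0.1} In this paper a \emph{pair} $(X,B)$ is a normal complex variety $X$ of dimension $n$ with any $\Q$-divisor $B=\sum b_iB_i$. Suppose for the moment that $K_X+B$ is $\Q$-Cartier. Take a log resolution with normal crossings divisor $\bigcup_{i\in T}E_i$ and log discrepancies $a_i$, and put $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{i\notin I}E_i$. If the pair is Kawamata log terminal (klt), that is, if all $a_i>0$, then
\[
\cE(X,B)=\sum_{I\subset T}[E_I^\circ]\prod_{i\in I}\frac{L-1}{L^{a_i}-1},\qquad L=[\mathbb A^1],
\]
is independent of the resolution. Its Hodge and Euler specializations are Batyrev's stringy $E$-function $E_{\rm st}(X,B)$ and stringy Euler number $e_{\rm st}(X,B)$ \cite{Ba1,Ba2}.

\nr{0.2} Veys asked for an invariant of all such pairs which reduces to Batyrev's in the klt case \cite[0.3, question (II)]{Ve3}. His main result is the construction of a \emph{stringy zeta function} $\cZ(s)$ under four assumptions:
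\begin{itemize}
\item[(a)] the relative log Minimal Model Program (MMP) holds;
\item[(b)] $K_X+B$ is $\Q$-Cartier, or $n=2$;
\item[(c)] $0\le b_i<1$ for all $i$;
\item[(d)] there is no \emph{strictly log canonical} point, i.e.\ no point near which the pair is log canonical (lc) but not klt.
\end{itemize}
When (d) fails he obtains instead a family $\cZ_d(s)$, depending on an auxiliary rational number $d\in[0,1)$ through the $d$-canonical model of $(X,B)$. Write $z(s)$ and $z_d(s)$ for the Euler specializations. He asked whether $z(s)=\lim_{d\to1}z_d(s)$ when (d) holds, and when a log minimal model is $d$-minimal for $d$ near $1$ \cite[4.6.3]{Ve3}.

\nr{0.3} Under (b) and (c), the models for which (a) was needed are now known to exist, by Birkar, Cascini, Hacon and M\textsuperscript{c}Kernan \cite{BCHM} and Odaka and Xu \cite{OX}. To our knowledge the other assumptions have remained. Xu \cite{Xu} proposed another stringy motive, again under (d); see \cite{NPV} for a difficulty with the dlt zeta function of that paper. For surfaces there are finer results of Veys \cite{Ve2} and Waelder \cite{Wa}. The idea of removing zero log discrepancies by perturbing with a chosen divisor appears in \cite{Ve1,BL,Wa}. Our task is to find, for every pair, a perturbation that involves no choice.

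\nr{0.4} We describe the construction for $B=0$. We show that the $d$-canonical models of $X$ all coincide for $d$ close to $1$. Let $F_j$ be the exceptional divisors of this model, and let $a(F_j)\in\R$ be their log discrepancies in the sense of de Fernex and Hacon \cite{dFH}. After a canonical small modification $\sum a(F_j)F_j$ becomes $\R$-Cartier. We then form Batyrev's sum for the boundary in which $F_j$ has log discrepancy $s\,a(F_j)+t$. For a constructible set $W\subset X$ and a suitable resolution $\pi:Y\to X$ the result has the form
\[
\cZ_W(s,t)=\sum_{I\subset T}[E_I^\circ\cap\pi^{-1}W]\prod_{i\in I}\frac{L-1}{L^{\nu_i+sN_i+tM_i}-1}.
\]
We write $Z_W$ and $z_W$ for the Hodge and Euler specializations, and omit $W$ if $W=X$.

\begin{stat}{Theorem A}
Every pair $(X,B)$ has a canonical stringy zeta function $\cZ_W(s,t)$, defined in (3.1), with the following properties.
\begin{itemize}
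\item[(i)] If $K_X+B$ is $\Q$-Cartier and $(X,B)$ is klt, then $\cZ(s,t)=\cE(X,B)$.
\item[(ii)] Under (b) and (c) we have $\cZ_d(s)=\cZ\bigl(s,(1-d)(1-s)\bigr)$ for all $d$ close to $1$.
\item[(iii)] Under (b), (c) and (d) we have $\cZ(s)=\cZ(s,0)$, and hence $z(s)=\lim_{d\to1}z_d(s)$.
\item[(iv)] It is multiplicative for products of pairs, and for a point $P$ the function $\cZ_P$ depends only on an \'etale neighbourhood of $P$.
\item[(v)] If $X$ is complete, then $(uv)^nZ(s,t)|_{u\to u^{-1},\,v\to v^{-1}}=Z(s,t)$.
\end{itemize}
\end{stat}

\nr{0.5} The second theorem contains a converse to (i), and shows that (d) is exactly the condition under which one can put $t=0$. Call a pair \emph{ordinary} if $B\ge0$ and (b) holds.

\begin{stat}{Theorem B}
Let $(X,B)$ be a pair.
\begin{itemize}
\item[(i)] $Z_W(s,t)$ is independent of $s$ and $t$ if and only if $a(E)>0$ for all divisors $E$ over $X$ whose centre meets $W$. It is independent of $s$ if and only if $a(E)\ge0$ for all these $E$.
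\item[(ii)] Let $(X,B)$ be ordinary, and let $\rho$ be the largest number of divisors with log discrepancy zero through one point of a log resolution of its lc locus. Then $Z(s,t)$ has a pole of order exactly $\rho$ along $t=0$. Consequently $\lim_{d\to1}Z_d(s)$ exists if and only if (d) holds.
\item[(iii)] Let $B\ge0$, let $K_X+B$ be $\Q$-Cartier and $(X,B)$ lc, and let the closed point $P$ be an lc centre, with source $(S,\Gamma)$ in the sense of Koll\'ar. Put $k=n-\dim S$. There is a rational number $c>0$ with
\[
\lim_{t\to0}\Bigl(\frac{(uv)^t-1}{uv-1}\Bigr)^kZ_P=c\,E_{\rm st}(S,\Gamma),\qquad
\lim_{t\to0}t^kz_P=c\,e_{\rm st}(S,\Gamma).
\]
\end{itemize}
\end{stat}

The question on $d$-minimal models is answered in (2.2) and (5.3).

\nr{0.6} For ordinary pairs of any dimension, and for all pairs with $n\le5$, the proofs use only published results. This covers all $\Q$-Gorenstein varieties. For the other pairs we use, in Theorem 1.4.1 and nowhere else, the existence of minimal models from the recent preprint \cite{Op}. Some such input is unavoidable, since our Theorem 2.1 implies the existence of minimal models of smooth projective varieties; see (5.2). Without \cite{Op} we still extend the functions $\cZ_d(s)$ to all pairs with $B\ge0$; see (3.3). We do not treat question (I) of \cite{Ve3}, nor the finiteness of $z(s)$ at $s=1$.

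\nr{0.7} In \S1 we collect the birational geometry that we need. In \S2 we construct the model that carries the perturbation, and describe it in terms of pluricanonical forms. The zeta function is defined in \S3, where we prove Theorem A except for (iii). That part and Theorem B are proved in \S4, and \S5 contains examples.

\section*{1. Birational geometry}

\nr{1.1} Our general reference is \cite{KM}. A \emph{model} is a normal variety $V$ with a proper birational morphism $p:V\to X$. It is \emph{small} if $p$ contracts no divisor. A divisor and its strict transforms get the same name. If $\Theta$ is an $\R$-divisor on $V$ with $K_V+\Theta$ $\R$-Cartier, then $a_E(V,\Theta)$ is the log discrepancy of a prime divisor $E$ over $V$. Negative coefficients are allowed in klt and lc pairs.

\nr{1.2} For a nonzero rational $m$-canonical form $\omega$ put $\ell_E(\omega)=1+\frac1m\ord_E\omega$. For $(V,\Theta)$ as above,
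\begin{equation}\label{ell}
\ell_E(\omega)=a_E(V,\Theta)+\ord_E\bigl(\tfrac1m\dv_V\omega+\Theta\bigr).
\end{equation}
Call $\omega$ \emph{$B$-regular} on an open set $U\subset X$ if $\frac1m\dv_X\omega+B\ge0$ on $U$. Following \cite{dFH}, define
\[
a(E)=\inf\ell_E(\omega),
\]
the infimum being over all $m\geq1$ and all $\omega$ that are $B$-regular on some open set meeting the centre of $E$. It is a real number, since locally $K_X+B$ is bounded above by a Cartier divisor. We have $a(B_i)=1-b_i$. If $K_X+B$ is $\Q$-Cartier, then $a(E)=a_E(X,B)$ by \eqref{ell}. If $n=2$, the same holds with Mumford's pull-back \cite[\S2]{BFF}.

\begin{stat}{1.2.1. Lemma}
On a model $V$ put $B_V=\sum(1-a(Q))Q$, where $Q$ runs through the prime divisors of $V$. If $K_V+B_V$ is $\R$-Cartier, then $a(E)\ge a_E(V,B_V)$ for all $E$. Equality holds under (b).
\end{stat}

\begin{proof}
If $\omega$ is $B$-regular on $U$, then $\frac1m\dv_V\omega+B_V\ge0$ on $p^{-1}U$ by the definition of the $a(Q)$. Now use \eqref{ell}. Under (b) we have $K_V+B_V=p^*(K_X+B)$.
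\end{proof}

\nr{1.3} Let $(V,\Gamma)$ be a quasi-projective klt pair, with $\Gamma$ an effective $\R$-divisor. By \cite[Corollary 1.4.3]{BCHM}, $V$ has a small projective $\Q$-factorial model. Suppose that $V$ is $\Q$-factorial, and projective and birational over an affine variety $X$. Then every divisor is big over $X$, and \cite[Theorem 1.2, Corollary 1.4.2]{BCHM} give the following.
\begin{itemize}
\item The $(K_V+\Gamma)$-MMP over $X$ with scaling ends with a nef log canonical divisor.
\item The pair has a log canonical model over $X$. This is a birational contraction of $V$ on which $K+\Gamma$ is ample, and on which no log discrepancy has decreased.
\end{itemize}
We also use the base point free theorem, the cone theorem and the negativity lemma \cite[3.24, 3.25, 3.35, 3.39]{KM}. Recall from the cone theorem that a negative extremal ray of a dlt pair $(V,\Gamma)$ contains a curve $C$ with $(K_V+\Gamma)\cdot C\ge-2n$, and that a line bundle of degree zero on the ray descends along its contraction.

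\begin{stat}{1.3.1. Lemma}
Let $(V,\Gamma)$ be klt with $\Gamma\ge0$, and let $R$ be an $\R$-divisor on $V$. There is a unique small model $V\langle R\rangle\to V$ on which $R$ is $\R$-Cartier and relatively ample.
\end{stat}

\begin{proof}
This is a standard consequence of \cite{BCHM}. Given two such models, the pull-backs of $R$ to a common resolution agree by the negativity lemma, so the models agree by ampleness. Thus for existence we may take $V$ affine, and then $R\ge0$ after adding a principal divisor. On a small $\Q$-factorial model $V_1$, the pair $(V_1,\Gamma+\eta R)$ is klt for small $\eta>0$. Its log canonical model over $V$ is as required, because $K+\Gamma$ is pulled back from $V$.
\end{proof}

\nr{1.4} Fix a pair $(X,B)$. A prime divisor over $X$ is \emph{marked} if it is exceptional over $X$, or is a $B_i$ with $b_i\ge1$. On any model we put
\[
\Delta=\sum_{0<b_i<1}b_iB_i,\qquad F=\sum_jF_j,
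\]
where the $F_j$ are the marked divisors on that model. A \emph{log minimal model} of $(X,B)$ is a $\Q$-factorial model $X^m$ such that $(X^m,\Delta+F)$ is dlt and $K_{X^m}+\Delta+F$ is nef over $X$. Any two of them have the same log discrepancies, by the negativity lemma; see \cite[proof of 3.2.2]{Ve3}.

\begin{stat}{1.4.1. Theorem}
If $X$ is affine, then $(X,B)$ has a log minimal model that is projective over $X$.
\end{stat}

\begin{proof}
For $B\ge0$ and $K_X+B$ $\Q$-Cartier this is \cite[Theorem 1.6]{FH}, which extends \cite{OX}. In the other cases we use the following statement.
\begin{itemize}
\item[(M)] A projective lc pair of dimension $n$, with effective rational boundary and big log canonical divisor, has a minimal model.
\end{itemize}
It is proved in \cite{Bi1} for $n\le5$, and is a special case of the main theorem of \cite{Op} for all $n$. For a $\Q$-factorial dlt pair it implies that the MMP with scaling of an ample divisor terminates \cite[Corollary 3.7, Theorem 4.1]{Bi3}.

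Let $Y$ be a projective log resolution of a normal projective closure $(\bar X,\bar B)$, and let $A$ be the pull-back of a very ample divisor on $\bar X$. Choose $k>2n$ with $K_Y+\Delta+F+kA$ big, and a general $A'\in|kA|$. Run the MMP with scaling for $(Y,\Delta+F+A')$. As long as the variety maps to $\bar X$, the divisor $A$ is nef and Cartier. So the next ray is $(K+\Delta+F)$-negative, and contains a curve $C$ with $kA\cdot C<-(K+\Delta+F)\cdot C\le2n$. Hence $A\cdot C=0$, and the whole program runs over $\bar X$. Restrict its output to $X$.
\end{proof}

\nr{1.5} Let $d\in[0,1)$ be rational. The \emph{$d$-canonical model} $X_d$ is the model on which $K+\Delta+dF$ is $\Q$-Cartier and ample over $X$, and
\begin{equation}\label{can}
a_E(X_d,\Delta+dF)\ge1-d\quad\text{for all marked }E.
\end{equation}
This is the notion of \cite[1.6.1]{Ve3} for the pair $(X,\Delta+d\sum_{b_i\ge1}B_i)$. It is unique \cite[1.6.3]{Ve3}, and $(X_d,\Delta+dF)$ is klt.

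It exists for every pair. Indeed, by uniqueness we may take $X$ affine. On a projective log resolution $Y$ where the components of $\Delta$ are disjoint, the klt pair $(Y,\Delta+dF)$ satisfies \eqref{can}. Its log canonical model over $X$ is $X_d$.

\nr{1.6} Let $\Lambda=\R+\R s+\R t$, and write its group ring as $\mathbb Z[L^\Lambda]$. Our invariants lie in the localization of $K_0(\mathrm{Var}_{\mathbb C})\otimes_{\mathbb Z[L]}\mathbb Z[L^\Lambda]$ at the elements $L^\lambda-1$, $\lambda\ne0$. The Hodge specialization replaces $[\,\cdot\,]$ by the Hodge--Deligne polynomial $H(\,\cdot\,;u,v)$, and $L$ by $uv$. Letting $u=v\to1$ gives the Euler specialization in $\R(s,t)$. It replaces $[\,\cdot\,]$ by $\chi$, and $\frac{L-1}{L^\lambda-1}$ by $1/\lambda$.

Let $V$ be a model and $\Theta=\Theta_0+s\Theta_1+t\Theta_2$, where $K_V+\Theta_0$, $\Theta_1$ and $\Theta_2$ are $\R$-Cartier. Put $\lambda_E=a_E(V,\Theta)\in\Lambda$. A \emph{log smooth model} is a smooth model $\pi:Y\to X$ dominating $V$, with a simple normal crossings divisor $\bigcup_{i\in T}E_i$ that contains every prime divisor $E\subset Y$ with $\lambda_E\ne1$. By principalization and weak factorization (\cite{AKMW}, in the form \cite[1.7.1]{Ve3}), any two are connected over $V$ by the following moves and their inverses: adding a component with $\lambda_E=1$, and blowing up a smooth centre that has normal crossings with the divisor.

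\begin{stat}{1.6.1. Lemma}
If $\lambda_E\ne0$ for all $E$, then
\[
\cE_W(V,\Theta)=\sum_{I\subset T}[E_I^\circ\cap\pi^{-1}W]\prod_{i\in I}\frac{L-1}{L^{\lambda_{E_i}}-1}
\]
is independent of $Y$. Hence it depends only on $W$ and on the function $E\mapsto\lambda_E$.
\end{stat}

\begin{proof}
This is the argument of \cite[2.3, 2.6.2]{Ve3}. The first move clearly preserves the sum. Invariance under the second is proved in \cite[2.3.2]{Ve3}, fibre by fibre over the centre, by an identity of rational functions in $L$ and the $L^{\lambda_{E_i}}$. It therefore holds for exponents in $\Lambda\setminus\{0\}$.
\end{proof}

\section*{2. The stringy model of a pair}

\begin{stat}{2.1. Theorem}
For every pair there is a model $X^*$ such that $X_d=X^*$ for all rational $d<1$ close to $1$. Moreover:
\begin{itemize}
\item[(i)] $K_{X^*}+\Delta$ and $F$ are $\Q$-Cartier, $(X^*,\Delta)$ is klt, and $K_{X^*}+\Delta+F$ is nef over $X$;
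\item[(ii)] $(X^*,\Delta+F)$ is lc, with the same log discrepancies as any log minimal model;
\item[(iii)] if $B\ge0$, then $a(F_j)\le0$ for every marked divisor $F_j$ on $X^*$.
\end{itemize}
\end{stat}

\begin{proof}
Since $X_d$ is unique and $X$ has a finite affine cover, we may take $X$ affine. Let $X^m$ be as in Theorem 1.4.1. On any model write $K^\eps=K+\Delta+(1-\eps)F$. Choose $r\geq1$ such that $rK^0$ is Cartier on $X^m$, and put $\eps_0=1/(2nr+1)$.

\emph{Step 1.} For $E$ exceptional over $X^m$ and $0<\eps\le\eps_0$ we claim that
\begin{equation}\label{strict}
a_E(X^m,\Delta+(1-\eps)F)=a_E(X^m,\Delta+F)+\eps\ord_EF>\eps.
\end{equation}
If $a_E(X^m,\Delta+F)$ is positive, it is at least $1/r$. If it is zero, then by the dlt condition the centre of $E$ is generically a normal crossings intersection of at least two components of $F$, so $\ord_EF\ge2$. This proves \eqref{strict}.

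\emph{Step 2.} The pair $(X^m,\Delta+(1-\eps_0)F)$ is klt. Run its MMP with scaling over $X$, ending with a model $V$. We use a well-known argument with lengths of extremal rays (compare \cite[\S3]{Bi2}) to show that every step is $K^0$-trivial.

Suppose that $rK^0$ is nef and Cartier at some stage. Since $K^{\eps_0}=(1-\eps_0)K^0+\eps_0K^1$, the next ray is negative for the klt log canonical divisor $K^1$. So it contains a curve $C$ with $K^1\cdot C\ge-2n$. If $K^0\cdot C>0$, then
\[
K^{\eps_0}\cdot C\ge(1-\eps_0)/r-2n\eps_0=0,
\]
which is false. Hence $K^0\cdot C=0$. Then $rK^0$ descends along the contraction, and is again nef and Cartier at the next stage.

Thus $K^\eps$ is nef on $V$ for $0\le\eps\le\eps_0$. The difference
\[
a_E(V,\Delta+(1-\eps)F)-a_E(X^m,\Delta+(1-\eps)F)
\]
is affine in $\eps$, zero at $0$, and nonnegative at $\eps_0$. With \eqref{strict} we get $a_E(V,\Delta+(1-\eps)F)\ge\eps$ for all marked $E$ and $0<\eps\le\eps_0$.

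\emph{Step 3.} For rational $0<\eps<\eps_0$ the divisor $K^\eps$ on $V$ is semiample over $X$, by the base point free theorem. It is trivial on a curve if and only if both $K^0$ and $K^{\eps_0}$ are. So the contraction $V\to X^*$ that it defines does not depend on $\eps$. On $X^*$ each such $K^\eps$ is $\Q$-Cartier and ample, and pulls back to $K^\eps$ on $V$. By Step 2, $X^*=X_{1-\eps}$. Taking two values of $\eps$ shows that $K+\Delta$ and $F$ are $\Q$-Cartier on $X^*$ and pull back to the divisors of the same name on $V$. This gives (i) and (ii).

For (iii) take $d$ close to $1$. By ampleness there is a form $\omega$ such that $\frac1m\dv_{X^*}\omega+\Delta+dF$ is effective and does not contain $F_j$. It is $B$-regular, since $p_*(\Delta+dF)\le B$. Hence $a(F_j)\le\ell_{F_j}(\omega)=1-d$, and we let $d\to1$.
\end{proof}

\nr{2.2} A $\Q$-factorial model is \emph{$d$-minimal} if $K+\Delta+dF$ is nef over $X$ and all divisors exceptional over the model have log discrepancy $>1-d$ \cite[1.6.1]{Ve3}.

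\begin{stat}{Corollary}
A log minimal model $X^m$ that is projective over $X$ is $d$-minimal for all $d$ close to $1$ if and only if $F\cdot C\le0$ for every curve $C$ in a fibre of $X^m\to X$ with $(K_{X^m}+\Delta+F)\cdot C=0$.
\end{stat}

\begin{proof}
The condition is clearly necessary. If it holds, the program in Step 2 has no step over any affine open set, and \eqref{strict} is the required inequality.
\end{proof}

\nr{2.3. Definition} On $X^*$ put
\[
F'=\sum_{a(F_j)\le0}F_j,\qquad D=\sum_{a(F_j)\le0}a(F_j)F_j,\qquad
G=\sum_{b_i<0}|b_i|B_i+\sum_{a(F_j)>0}a(F_j)F_j.
\]
The \emph{stringy model} of $(X,B)$ is $\hat X=X^*\langle-G\rangle\langle-F'\rangle\langle D\rangle$, with the boundary
\[
\Theta(s,t)=\Delta+F-G-sD-tF'.
\]
Lemma 1.3.1 applies three times, because each small modification is crepant for $K+\Delta$. On $\hat X$ the divisors $K+\Delta$, $F$, $G$, $F'$ and $D$ are all $\R$-Cartier. We write
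\[
\lambda_E(s,t)=a_E(\hat X,\Theta(s,t))=\nu_E+sN_E+tM_E,
\]
so that $\nu_E=a_E(\hat X,\Delta+F)+\ord_EG$, $N_E=\ord_ED$ and $M_E=\ord_EF'$.

If $B\ge0$, then $G=0$ and $F'=F$ by 2.1(iii), and $\hat X=X^*\langle D\rangle$. So the order of the three modifications, which we fix once and for all, can matter only if $B$ has negative coefficients. For an ordinary pair
\begin{equation}\label{D}
D=K_{X^*}+\Delta+F-p^*(K_X+B)
\end{equation}
is already $\Q$-Cartier (for $n=2$ because klt surfaces are $\Q$-factorial). Then $\hat X=X^*$, and all $\nu_E,N_E,M_E$ are rational.

\begin{stat}{2.3.1. Lemma}
For every $E$ we have $\nu_E\ge0$, $N_E\le0$ and $M_E\ge0$. If $\nu_E=0$ or $N_E<0$, then $M_E>0$. Moreover $\nu_E+N_E\le a(E)$, with equality under (b).
\end{stat}

\begin{proof}
The signs follow from 2.1(ii) and the effectivity of $G$, $-D$ and $F'$. If $\nu_E=0$, the centre of $E$ on $\hat X$ is not in $\supp G$. It lies in $F$, since $(\hat X,\Delta)$ is klt. So it lies in $F'$, and $M_E>0$. If $N_E<0$, the centre lies in $\supp D\subset F'$. Finally $\Theta(1,0)=B_{\hat X}$, and Lemma 1.2.1 applies.
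\end{proof}

\nr{2.4} For effective $B$ the functions $\lambda_E$ can be described without any model. They arise from the definition of $a(E)$ by restricting to forms with prescribed growth. We will not need this later, but it explains the choice of $X^*\langle D\rangle$.

\begin{stat}{Proposition}
Let $X$ be affine and $B\ge0$, and let $d$ be close to $1$. There is $\delta>0$ such that, for $-\delta<s<0$, $t=(1-d)(1-s)$ and all $E$,
\[
\lambda_E(s,t)=\inf\ell_E(\omega).
\]
Here $\omega$ runs through the $B$-regular forms on $X$ with $\ell_{E'}(\omega)\ge s\,a(E')+t$ for all marked $E'$. For an ordinary pair one can take $\delta=\infty$.
\end{stat}

\begin{proof}
Put $\eps=1-d$ and $\Theta=\Theta(s,t)$. For marked $E'$, \eqref{can} and Lemma 2.3.1 give
\[
\lambda_{E'}(s,t)=(1-s)(\nu_{E'}+\eps M_{E'})+s(\nu_{E'}+N_{E'})\ge t+s\,a(E').
\]
Also $p_*\Theta\le B$. By \eqref{ell}, the forms in the statement are therefore exactly those with $\frac1m\dv_{\hat X}\omega+\Theta\ge0$, and they satisfy $\ell_E(\omega)\ge\lambda_E(s,t)$.

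We have $K_{\hat X}+\Theta=K^\eps+|s|(D-\eps F)$. Here $K^\eps$ is the pull-back of an ample divisor on $X^*$, and $D-\eps F$ is ample over $X^*$. So the sum is ample for small $|s|$. For an ordinary pair it is numerically $(1-s)K^\eps$ by \eqref{D}, hence ample for all $s<0$.

The $\R$-Cartier divisors supported in $F$ form a vector space defined over $\Q$, which contains $F$. So $\Theta$ is a limit of $\Q$-divisors $\Theta'\le\Theta$, with $\Theta-\Theta'$ in this space and $K_{\hat X}+\Theta'$ ample. A general section $\omega$ of a high multiple of $K_{\hat X}+\Theta'$ has $\ell_E(\omega)=a_E(\hat X,\Theta')$, and this tends to $\lambda_E(s,t)$.
\end{proof}

\section*{3. The stringy zeta function}

\nr{3.1. Definition} Let $(X,B)$ be any pair and $W\subset X$ a constructible set. The \emph{stringy zeta function} is $\cZ_W(s,t)=\cE_W(\hat X,\Theta(s,t))$.

No $\lambda_E$ is zero, by Lemma 2.3.1. So by Lemma 1.6.1 this is well defined, and on any log smooth model it is given by the formula in (0.4), where $\nu_i=\nu_{E_i}$, and so on.

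\nr{3.2} Suppose that $K_X+B$ is $\Q$-Cartier, and put $a_i=a(E_i)$. By Lemma 2.3.1 we have $a_i=\nu_i+N_i$, and $M_i>0$ whenever $a_i=0$. So one can always put $s=1$, and
\[
\cZ(1,t)=\sum_{I\subset T}[E_I^\circ]\prod_{i\in I}\frac{L-1}{L^{a_i+tM_i}-1}
\]
is a canonical regularization of Batyrev's sum. If the pair is klt, then $D=F'=0$ and $\lambda_E=a(E)$ for all $E$. This proves Theorem A(i).

\nr{3.3} Let $B\ge0$ and let $d\in[0,1)$ be rational. On $X_d$ put $D_d=\sum_j(a(F_j)-1+d)F_j$, and define
\[
\cZ_d(s)=\cE_X\bigl(X_d\langle D_d\rangle,\ \Delta+dF-sD_d\bigr).
\]
This makes sense because $(X_d,\Delta+dF)$ is klt, and it does not use Theorem 1.4.1. Under (b) and (c) the divisor $D_d=K_{X_d}+\Delta+dF-p^*(K_X+B)$ is $\Q$-Cartier, and we recover \cite[Definition 4.2]{Ve3}. So the next result contains Theorem A(ii).

\begin{stat}{Proposition}
If $B\ge0$, then $\cZ_d(s)=\cZ(s,(1-d)(1-s))$ for all $d$ close to $1$.
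\end{stat}

\begin{proof}
For these $d$ we have $X_d=X^*$ and $D_d=D-(1-d)F$. As $F$ is $\Q$-Cartier on $X^*$, we get $X_d\langle D_d\rangle=\hat X$. Finally $\Delta+dF-sD_d=\Theta(s,(1-d)(1-s))$.
\end{proof}

In particular the family $z_d(s)$ determines the rational function $z(s,t)$.

\begin{stat}{3.4. Proposition}
(i) Let $f:X'\to X$ be \'etale and $B'=f^*B$. Then $\cZ_P(X',B')=\cZ_{f(P)}(X,B)$ for every closed point $P\in X'$.

(ii) For any two pairs,
\[
\cZ_{W\times W'}(X\times X',B\times X'+X\times B')=\cZ_W(X,B)\cdot\cZ_{W'}(X',B').
\]
\end{stat}

\begin{proof}
(i) The reflexive sheaves $\mathcal O_X(m(K_X+B))$ commute with \'etale base change, so the numbers $a(E)$ are preserved. The conditions characterizing $X_d$ and $V\langle R\rangle$ are preserved as well. Hence a log smooth model for $X$ pulls back to one for $X'$, with the same fibre over the point and the same numerical data.

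(ii) Take $d$ close to $1$ and at least all coefficients of $\Delta$ and $\Delta'$. Then \emph{every} divisor over $(X^*,\Delta+dF)$ has log discrepancy at least $1-d$, and likewise for $X'^*$. On a product of log resolutions, the crepant boundary thus has normal crossings and coefficients at most $d$. So $X^*\times X'^*$ satisfies \eqref{can}. Its log canonical divisor is relatively ample, and therefore $(X\times X')^*=X^*\times X'^*$.

The marked divisors on this model are the pull-backs of those on the two factors. We have $a(F_j\times X'^*)=a(F_j)$, by flat base change near the generic point of $X'$, and symmetrically. So each of $G$, $F'$, $D$ is the sum of the pull-backs of the corresponding divisors on the factors. By the uniqueness in Lemma 1.3.1, the stringy model of the product is the product of the stringy models, and the boundaries add. Now compute on a product of log smooth models.
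\end{proof}

\begin{stat}{3.5. Proposition}
If $X$ is complete, then $Z(s,t)$ satisfies the functional equation of Theorem A(v), where $(uv)^\lambda$ is replaced by $(uv)^{-\lambda}$ for all $\lambda\in\Lambda$.
\end{stat}

\begin{proof}
We follow \cite[Theorem 3.7]{Ba1}. With $q=uv$ we have
\[
Z(s,t)=\sum_{I\subset T}H(E_I)\prod_{i\in I}\frac{q-q^{\lambda_{E_i}}}{q^{\lambda_{E_i}}-1}.
\]
The substitution multiplies each fraction by $q^{-1}$. It multiplies $H(E_I)$ by $q^{|I|-n}$, by Poincar\'e duality.
\end{proof}

\section*{4. Strictly log canonical singularities and the limit $d\to1$}

\nr{4.1} The signs in Lemma 2.3.1 rule out cancellation on the Hodge level. For a nonempty constructible set $C$, the polynomial $H(C;u,u)$ has positive leading coefficient. So fix a log smooth model, take $u=v$ real and large, and let $s<0<t$. Then every term of $Z_W$ with $E_I^\circ\cap\pi^{-1}W\ne\emptyset$ is positive, nondecreasing in $s$ and nonincreasing in $t$. It is strictly monotone in $s$ if $N_i<0$ for some $i\in I$, and in $t$ if $M_i>0$ for some $i\in I$.

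\begin{proof}[Proof of Theorem B(i)]
Let $p:\hat X\to X$ be the structure map. The inverse images of $\supp D$ and $F'$ in $Y$ are $\bigcup_{N_i<0}E_i$ and $\bigcup_{M_i>0}E_i$. By monotonicity, $Z_W$ is independent of $s$ if and only if $W$ misses $p(\supp D)$. It is independent of both variables if and only if $W$ misses $p(F')$.

If $W$ meets $p(\supp D)$, some $F_j$ with $a(F_j)<0$ has centre meeting $W$. If not, every $E$ with centre meeting $W$ has $N_E=0$, so $a(E)\ge\nu_E\ge0$. Similarly, if $W$ meets $p(F')$, some $F_j$ with $a(F_j)\le0$ has centre meeting $W$. If not, every such $E$ has $M_E=0$, so $N_E=0$ and $a(E)\ge\nu_E>0$ by Lemma 2.3.1.
\end{proof}

\nr{4.2} Let $(X,B)$ be an ordinary lc pair, and $Y$ a log smooth model for the function $E\mapsto a(E)$. A \emph{zero stratum} is a connected component of some $E_J$, where $J\ne\emptyset$ and $a_j=0$ for all $j\in J$. A zero stratum $S$ that is minimal for inclusion carries the klt boundary $\Gamma_S=\sum_{E_i\not\supset S}(1-a_i)E_i|_S$.

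\begin{stat}{Lemma}
The set of triples $(\dim S,\ \pi(S),\ \cE(S,\Gamma_S))$, with $S$ a minimal zero stratum, does not depend on $Y$.
\end{stat}

\begin{proof}
By (1.6) it suffices to treat the blow-up of a connected smooth centre $C$ having normal crossings with the divisor.

Suppose that $C$ is not a zero stratum. Then it contains none, and the exceptional divisor has positive log discrepancy. The new zero strata are the strict transforms of the old ones. By adjunction, the minimal ones are crepant over their images, so $\cE(S,\Gamma_S)$ is unchanged.

Suppose that $C$ is a zero stratum. Then the exceptional divisor has log discrepancy zero. A minimal zero stratum is either disjoint from $C$, and unaffected, or contained in $C$. The new minimal zero strata in the exceptional divisor are the coordinate sections of this projective bundle over the old ones in $C$. They are isomorphic to the old ones as pairs.
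\end{proof}

For any ordinary pair let $X_{\rm lc}$ be the largest open set on which it is lc. The number $\rho$ of Theorem B is the largest codimension of a zero stratum over $X_{\rm lc}$, or $0$ if there is none. It is well defined by the lemma, and it vanishes exactly when (d) holds.

\nr{4.3} \emph{Proof of Theorem B(ii).} By \eqref{D} and 2.1(i), the divisor $D\le0$ is nef over $X$. Its support is then a union of fibres \cite[3.39(2)]{KM}. By (4.1), $p(\supp D)=X\setminus X_{\rm lc}$. Hence
\begin{equation}\label{nlc}
\pi^{-1}(X\setminus X_{\rm lc})=\bigcup_{N_i<0}E_i.
\end{equation}
Put $T_0=\{i\in T:\nu_i=N_i=0\}$. For $u=v$ large and $s<0$, a nonzero term indexed by $I$ has a pole of order $|I\cap T_0|$ at $t=0$, with positive leading coefficient. So the order of the pole of $Z$ is
\[
\max\{|J|:J\subset T_0,\ E_J\ne\emptyset\}.
\]
For such a $J$ we have $a_j=0$ for all $j\in J$, and the nonempty set $E_J^\circ$ lies over $X_{\rm lc}$ by \eqref{nlc}. Conversely, if $E_i$ meets $\pi^{-1}X_{\rm lc}$ and $a_i=0$, then $N_i=0$ by \eqref{nlc}, so $i\in T_0$. Thus the maximum is $\rho$.

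If $\rho>0$, then by (3.3) $Z_d(s)$ grows like a positive multiple of $(1-d)^{-\rho}$ for these $u,v,s$. If $\rho=0$, then $T_0=\emptyset$, and $Z_d(s)\to Z(s,0)$ term by term. \qed

\nr{4.4} \emph{Proof of Theorem A(iii).} Veys' function $\cZ(s)$ is the sum of Lemma 1.6.1 for the exponents
\[
(1-s)\,a_E(X^m,\Delta+F)+s\,a(E);
\]
see \cite[3.2.1, 3.4.1]{Ve3}. By 2.1(ii) and Lemma 2.3.1 these are the $\lambda_E(s,0)$. Take a log smooth model dominating both $X^m$ and $X^*$. Since $T_0=\emptyset$ by (4.3), we may put $t=0$ in every term, and obtain $\cZ(s,0)=\cZ(s)$. For $s$ outside the finite set of zeros of the $\nu_i+sN_i$ it follows that
\[
z_d(s)=z\bigl(s,(1-d)(1-s)\bigr)\longrightarrow z(s,0)=z(s)\qquad(d\to1).\qed
\]

\nr{4.4.1. Remark} One can also extend $\cZ(s)$ to all pairs as a function of one variable. Put $F^0=\sum_{a(F_j)=0}F_j$, and use the boundary $\Theta(s,0)+sF^0$ on $\hat X\langle-F^0\rangle$. No exponent vanishes, because $D-F^0\le0$ has support $F'$. Under (b), (c) and (d) we have $F^0=0$ by (4.3), and we get $\cZ(s)$ back.

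\nr{4.5} \emph{Proof of Theorem B(iii).} Shrink $X$ to an affine neighbourhood of $P$ in which every lc centre contains $P$. Here $D=0$, so $\lambda_E=a(E)+tM_E$, and a log minimal model $(X^m,\Delta+F)$ is crepant over $(X,B)$.

By Koll\'ar's linking theorem \cite[Theorems 4.40 and 4.45]{Ko}, all minimal lc centres of $(X^m,\Delta+F)$ have the same image in $X$, which must be $P$. Equipped with their differents, they are crepant birational to each other. Any of them is the \emph{source} $(S,\Gamma)$.

By \cite{Sz} the dlt pair has a log resolution whose exceptional divisors have positive log discrepancy. Its minimal zero strata are crepant resolutions of these centres. By (4.2), on \emph{every} log smooth model each minimal zero stratum $S'$ lies over $P$, has codimension $k$, and satisfies $\cE(S',\Gamma_{S'})=\cE(S,\Gamma)$.

Take a log smooth model dominating $X^*$. Multiply $Z_P$ by $\bigl(\frac{(uv)^t-1}{uv-1}\bigr)^k$ and let $t\to0$. Only the terms with $|I\cap T_0|=k$ survive. Grouping them by minimal zero strata gives
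\[
\sum_{S'}\Bigl(\prod_{E_j\supset S'}\frac1{M_j}\Bigr)E_{\rm st}(S',\Gamma_{S'})=c\,E_{\rm st}(S,\Gamma),
\qquad c=\sum_{S'}\prod_{E_j\supset S'}\frac1{M_j}.
\]
The computation for $z_P$ is the same. \qed

\medskip
This explains the leading terms in Veys' list for strictly lc surface singularities \cite[4.8]{Ve3}. For a cusp the source is a point, and the pole is double. For his star-shaped graphs the source is $\mathbb P^1$ with three points of coefficients $1-1/n_i$. Its stringy Euler number is $n_1+n_2+n_3-1$, the numerator found there.

\section*{5. Examples}

In this section $B=0$.

\nr{5.1} Let $S$ be a smooth projective variety of positive dimension with an ample divisor $A$. Let $X=\operatorname{Spec}\bigoplus_kH^0(S,kA)$ be the cone, with vertex $P$. In general it is not $\Q$-Gorenstein. It is resolved by the total space $Y$ of $\mathcal O_S(-A)$, with exceptional divisor $S$. The regular $m$-canonical forms on $X\setminus\{P\}$ are $\bigoplus_{k\in\mathbb Z}H^0(S,mK_S+kA)$, and $\ell_S=k/m$ on the $k$th summand. Hence
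\[
a(S)=\tau:=\inf\{x\in\R:K_S+xA\text{ is big}\}.
\]
By (1.5), $S$ is the only divisor that can be exceptional on $X^*$. So 2.1(iii) and Theorem B(i) give three cases. If $K_S$ is not pseudo-effective, $Z_P$ is constant. If $K_S$ is pseudo-effective but not big, $Z_P$ depends on $t$ but not on $s$. If $K_S$ is big, $Z_P$ depends on both.

If $K_S$ is nef, then $K_Y+dS$ is the pull-back of the ample divisor $K_S+(1-d)A$. So $\hat X=Y$ and
\[
\cZ_P(s,t)=[S]\,\frac{L-1}{L^{\tau s+t}-1}.
\]

Real exponents do occur, as one expects from Urbinati's irrational discrepancies \cite{Ur}. Let $f_1,f_2,\delta$ be the two fibres and the diagonal in the square of an elliptic curve. Let $S$ be the double cover branched along a smooth member of $|4f_1+4f_2|$, and let $A$ be the pull-back of $f_1+2f_2+\delta$. Then $K_S$ is the pull-back of $2f_1+2f_2$, and $\tau$ is the larger root of $10x^2+20x+8$. Since $\chi(S)=32$,
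\[
z_P(s,t)=\frac{32}{t-(1-1/\sqrt5)\,s}.
\]

\nr{5.2} Cones also show why a statement like (M) is needed. Let $K_S$ be pseudo-effective. Then
\[
X_{1-\eps}=\Proj\bigoplus_m\bigoplus_{k\ge m\eps}H^0(S,mK_S+kA).
\]
The image of $S$ in it is $\Proj\bigoplus_mH^0(S,m(K_S+\eps A))$, with $m$ sufficiently divisible. This is the log canonical model of $(S,\eps A')$ for a general $A'\sim_\Q A$. If $X_{1-\eps}$ is constant for small $\eps$, then so is this model $S^*$. Letting $\eps\to0$, we find that $K_{S^*}$ is $\Q$-Cartier and nef, and that $S^*$ has canonical singularities. A crepant terminal model of $S^*$ is then a minimal model of $S$.

\nr{5.3} Let $Q=\{f_5=0\}\subset\mathbb P^3$ be a quintic surface whose only singularity is an ordinary triple point. Let $f_6$ be a sextic form that does not vanish there, and let $X$ be a small neighbourhood of the origin $P$ in $\{f_5+f_6=0\}\subset\mathbb A^4$.

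The blow-up $V$ of $P$ is smooth, with exceptional divisor $F\cong Q$ and $a(F)=-1$. The divisor $K_V+dF\equiv(d-2)F$ is ample over $X$. Blowing up the triple point gives a log resolution of $(V,dF)$, whose new divisor has log discrepancy $3(1-d)$. So $V$ is $d$-canonical and $d$-minimal for all $d<1$. By \cite[1.6.3]{Ve3} any $d$-minimal model is small over the smooth variety $V$, hence equal to it. But $(V,F)$ is not dlt. Thus \emph{no} log minimal model of $X$ is $d$-minimal for any $d<1$, and the limit formula cannot be obtained by identifying these models. Using $\chi(Q)=47$ we find
\[
z_P(s,t)=\frac{46}{t-s}+\frac3{3(t-s)}=\frac{47}{t-s}.
\]

\nr{5.4} Finally let $X=\{f_5=0\}\subset\mathbb A^4$ be the cone over the same quintic. It is strictly lc along a punctured line and not lc at the vertex $P$, so Veys' $\cZ(s)$ is not defined. Let $\tilde Q\to Q$ be the blow-up of the triple point, with exceptional elliptic curve $C$, and let $A$ be the pull-back of the hyperplane class.

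The total space $Y$ of $\mathcal O_{\tilde Q}(-A)$ is a log resolution of $X$. Its exceptional divisors are the zero section, with log discrepancy $-1$, and the inverse image of $C$, with log discrepancy $0$. The divisor $K_Y+(1-\eps)F$ is the pull-back of the ample divisor $(1+\eps)A-\eps C$. So $\hat X=Y$ and
\[
\cZ_P(s,t)=\frac{L-1}{L^{t-s}-1}\Bigl([\tilde Q\setminus C]+[C]\frac{L-1}{L^t-1}\Bigr).
\]
The Hodge specialization has a simple pole along $t=0$. On the other hand $\chi(C)=0$, and $z(s,t)=z_P(s,t)=46/(t-s)$ has none. So Theorem B(ii) does not hold on the level of Euler characteristics.

\end{document}
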